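\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sm}{\setminus}
\newcommand{\val}{{\rm val}}
\newcommand{\scrr}{{\mathcal R}}
\newcommand{\scrc}{{\mathcal C}}
\newcommand{\scrh}{{\mathcal H}}
\newcommand{\scrm}{{\mathcal M}}
\newcommand{\scrs}{{\mathcal S}}
\newcommand{\scrx}{{\mathcal X}}

\title{Clique covers and flexible circuits in the $d$-dimensional rigidity
matroid\footnote{MSC: 52C25 (primary) and 05B35 (secondary). Key-words and
phrases: rigidity matroid, cofactor matroid, flexible circuit, rank function,
clique cover.}}
\author{Claude}
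\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Any description of the rank function of the generic rigidity matroid $\scrr_d$
has to account for its flexible circuits. For the closely related cofactor
matroid in dimension three, Clinch, Jackson and Tanigawa achieved this using
sequences of copies of $K_5$, and the corresponding formula with $K_{d+2}$ has
been conjectured to hold in every dimension. We disprove this conjecture: when
$d\geq 83$ the formula is not the rank function of any matroid. We replace it by
a stronger upper bound on the rank, valid in all dimensions for the rigidity,
cofactor and hyperconnectivity matroids, which is attained by a closed graph
exactly when its stresses are generated by cliques. We deduce that the size of
every maximal $d$-sparse subgraph of a graph bounds its rank in $\scrr_d$, a
result previously known for $d\leq 11$. We also construct $(2d-2)$-connected
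flexible circuits.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and $p:V\to\R^d$. The \emph{rigidity matrix} of $(G,p)$
has $d$ columns for each vertex and one row for each edge $uv$, with entries
$p_u-p_v$ under $u$, $p_v-p_u$ under $v$, and zeros elsewhere. Vectors in its
kernel are \emph{infinitesimal motions} and dependencies among its rows are
\emph{stresses}. For generic $p$ the rows define the \emph{rigidity matroid}
$\scrr_d$, whose rank function we denote by $r_d$. Throughout the paper we put
$D=\binom{d+1}{2}$. A graph with at least $d$ vertices is \emph{rigid} if its
rank is $d|V|-D$, and \emph{flexible} otherwise.

Two relatives of $\scrr_d$ are obtained by ordering $V$ and changing the entries
under $u$ and $v$ in the row of $uv$, for $u<v$. The entries $p_v$ and $-p_u$
give Kalai's \emph{hyperconnectivity matroid} $\scrh_d$ \cite{Ka}. The entries
$c(z_u-z_v)$ and $-c(z_u-z_v)$, where $z:V\to\R^2$ is generic and
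$c(x,y)=(x^{d-1},x^{d-2}y,\dots,y^{d-1})$, give Whiteley's
\emph{$C_{d-1}^{d-2}$-cofactor matroid} $\scrc_d$ \cite{Wlong}. We speak of
stresses for these matrices too. We identify a graph with its edge set, and call
it \emph{closed} in a matroid if the addition of any new edge increases its rank.

A \emph{$K_{d+2}$-matroid} is a matroid on the edges of $K_n$ in which each copy
of $K_{d+2}$ is a circuit. Those of rank $dn-D$ are Graver's \emph{abstract
$d$-rigidity matroids} \cite{Gr,Ng}, and they include $\scrr_d$, $\scrh_d$ and
$\scrc_d$. Whiteley \cite{Wlong} conjectured that $\scrc_d$ is the unique maximal
abstract $d$-rigidity matroid, that is, that it gives every graph the largest
possible rank.

When $d\geq3$ these matroids have flexible circuits, so counting edges in
subgraphs does not determine their rank functions. Grasegger, Guler, Jackson and
Nixon \cite{GGJN} found all flexible $\scrr_d$-circuits on at most $d+6$
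vertices. Each of them arises from overlapping cliques, and a basic problem is to
describe all the dependencies which arise in this way.

The following answer has been proposed. A sequence $(C_1,\dots,C_k)$ of copies of
$K_{d+2}$ in $K_n$ is \emph{proper} if each $C_i$ has an edge which belongs to no
earlier term. For $F\subseteq E(K_n)$ put
\[
\val_d(F)=\min\bigl\{\,|F\cup C_1\cup\dots\cup C_k|-k \;:\;
k\geq0,\ (C_1,\dots,C_k)\text{ is proper}\,\bigr\}.
\]
This is an upper bound on the rank of $F$ in every $K_{d+2}$-matroid. It is the
rank function of $\scrr_d=\scrc_d$ when $d\leq2$. Clinch, Jackson and Tanigawa
\cite{CJT1,CJT2} proved Whiteley's conjecture for $d=3$ and showed that $\val_3$
is the rank function of $\scrc_3$. The conjectured extension of their theorem to
higher dimensions is as follows, see \cite{CJT2,JT}.

\begin{conj}\label{con:val}
For all $d\geq1$, $\val_d$ is the rank function of $\scrc_d$.
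\end{conj}

Bulavka and Tancer \cite{BT} recently disproved analogous conjectures for
$\scrr_d$ and $\scrh_d$, in which a complete bipartite circuit is prescribed as
well as $K_{d+2}$. Their competing matroids are built from $\scrc_d$ and do not
bear on Conjecture \ref{con:val}. Our first theorem shows that this conjecture is
false, and that it cannot be rescued by substituting another matroid for
$\scrc_d$.

\begin{theorem}\label{thm:val}
Let $d\geq83$ and $n\geq12d+84$. Then there is a set $F\subseteq E(K_n)$ whose
rank in every $K_{d+2}$-matroid is smaller than $\val_d(F)$. Moreover, $\val_d$
is not the rank function of any matroid on $E(K_n)$.
\end{theorem}

The defect of $\val_d$ is that cliques can contribute independent stresses even
though they cannot be arranged in a proper sequence. Our second theorem removes
this defect by using a count in place of an ordering. Write $K(X)$ for the edge
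set of the complete graph on $X$. For a family $\scrx$ of vertex sets, always
assumed to have size at least $d+2$, put $V(\scrx)=\bigcup_{X\in\scrx}X$ and
$E(\scrx)=\bigcup_{X\in\scrx}K(X)$. We say that $\scrx$ is \emph{loose} if
\[
\sum_{X\in\scrs}(|X|-d)<|V(\scrs)|-d
\qquad\text{for all $\scrs\subseteq\scrx$ with $|\scrs|\geq2$.}
\]
For two sets this means that they share fewer than $d$ vertices. Define
\[
\rho_d(F)=\min\Bigl\{\,|F\cup E(\scrx)|-\sum_{X\in\scrx}\binom{|X|-d}{2}
\;:\;\scrx\text{ is loose}\,\Bigr\}.
\]

\begin{theorem}\label{thm:cover}
Let $d\geq1$, let $\scrm$ be $\scrr_d$, $\scrc_d$ or $\scrh_d$, with rank function
$r$, and let $F\subseteq E(K_n)$.
\begin{enumerate}
\item We have $r(F)\leq\rho_d(F)\leq\val_d(F)$.
\item If $F$ is closed in $\scrm$, then its maximal cliques with at least $d+2$
vertices form a loose family.
\item If $F$ is closed in $\scrm$, then $r(F)=\rho_d(F)$ if and only if the space
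of stresses of $F$ is spanned by the stresses of its copies of $K_{d+2}$.
\end{enumerate}
\end{theorem}

Covers by cliques were used by Lov\'asz and Yemini \cite{LY} to describe $r_2$.
A conjecture of Dress, see \cite{JJ,JJV}, asserts that the expression in the
definition of $\rho_3(F)$, evaluated at the family in (b), equals $r_3(F)$. Parts
(a) and (b) show that this expression is an upper bound on the rank in every
dimension.

Recall that a graph is \emph{$d$-sparse} if each set $X$ of at least $d+2$
vertices induces at most $d|X|-D$ edges. Maximal $d$-sparse subgraphs of a graph
can have different sizes. Cheng and Sitharam \cite{CS} showed that, for $d=3$,
even the smallest of these sizes bounds the rank. Guler and Jackson \cite{GJ}
extended this to $d\leq11$ with the help of the classification in \cite{GGJN}.
We can remove the restriction on $d$.

\begin{cor}\label{cor:sparse}
Let $d\geq1$ and let $(V,F)$ be a maximal $d$-sparse subgraph of $G=(V,E)$. Then
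the rank of $G$ in each of $\scrr_d$, $\scrc_d$ and $\scrh_d$ is at most $|F|$.
\end{cor}

The graph in Theorem \ref{thm:val} is assembled from rings of cliques. The same
rings answer a question in \cite[Section 4.2]{GGJN}, where it is suggested that
no flexible $\scrr_d$-circuit is $(d+3)$-connected. This fails for all $d\geq5$.

\begin{theorem}\label{thm:conn}
For each $d\geq3$ there are infinitely many $(2d-2)$-connected flexible
$\scrr_d$-circuits.
\end{theorem}

The proofs are given in Section \ref{sec:main}. We do not decide Whiteley's
maximality conjecture itself. Section \ref{sec:close} says what is missing.

\section{Preliminary Lemmas}

The \emph{nullity} of a set in a matroid is its size minus its rank. In our three
matroids it is the dimension of the space of stresses. The \emph{cone} of a graph
is formed by joining a new vertex to all of its vertices. We need two standard
facts, see \cite{Wcone,Wlong}.

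\begin{lemma}\label{lem:std}
\begin{enumerate}
\item A graph is $\scrr_d$-independent if each of its non-empty subgraphs has a
vertex of degree at most $d$.
\item If $G'$ is the cone of $G=(V,E)$, then $r_{d+1}(G')=r_d(G)+|V|$. Hence
coning preserves both nullity and the property of being closed.
\end{enumerate}
\end{lemma}

The count which defines loose families occurs in Whiteley's work on scene
analysis \cite{Wscene} and in coding theory. We will use the GM-MDS theorem of
Lovett \cite{Lo} and Yildiz and Hassibi \cite{YH}. It is usually stated over a
sufficiently large finite field. The form below follows, since an integer
polynomial which is non-zero modulo a prime is non-zero. Fix algebraically
independent real numbers $t_v$, one for each vertex $v$ of $K_n$.

\begin{lemma}\label{lem:gm}\cite{Lo,YH}
Let $U$ be a set of at least $k$ vertices and let $T_1,\dots,T_k\subseteq U$
satisfy $|I|+|\bigcap_{i\in I}T_i|\leq k$ for all non-empty
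$I\subseteq\{1,\dots,k\}$. Then there are linearly independent polynomials
$f_1,\dots,f_k$ of degree less than $k$ with $f_i(t_v)=0$ for all $v\in T_i$.
\end{lemma}

For a vertex set $X$, let $N_X$ be the space of vectors $\lambda\in\R^n$ which
are supported on $X$ and satisfy $\sum_v\lambda_vt_v^j=0$ for $0\leq j<d$. By the
Vandermonde determinant, $\dim N_X=\max\{|X|-d,0\}$.

\begin{lemma}\label{lem:span}
Let $\scrs$ be a non-empty family all of whose proper subfamilies are loose, and
put $U=V(\scrs)$. Then
\[
\dim\sum_{X\in\scrs}N_X=\min\Bigl\{|U|-d,\ \sum_{X\in\scrs}(|X|-d)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $m$ be the right hand side, which is clearly an upper bound, and put
$k=|U|-d$. By Lagrange interpolation, the map
\[
f\mapsto\Bigl(f(t_v)\big/\textstyle\prod_{w\in U-v}(t_v-t_w)\Bigr)_{v\in U}
\]
is an isomorphism from the polynomials of degree less than $k$ to $N_U$. The
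subspace $N_X$ corresponds to the polynomials which vanish at $t_v$ for all
$v\in U\sm X$.

Choose integers $0\leq m_X\leq|X|-d$ with sum $m$. Let $T_1,\dots,T_k$ consist of
$m_X$ copies of $U\sm X$ for each $X\in\scrs$, and $k-m$ copies of the empty set.
Consider a non-empty set $I$ of indices. If $\bigcap_{i\in I}T_i$ is empty then
the inequality in Lemma \ref{lem:gm} holds. Otherwise the sets indexed by $I$
come from a proper subfamily $\scrs'$ of $\scrs$, and
\[
|I|\leq\sum_{X\in\scrs'}(|X|-d)\leq|V(\scrs')|-d
=k-\Bigl|\bigcap_{i\in I}T_i\Bigr|.
\]
Lemma \ref{lem:gm} now supplies $m$ independent vectors in $\sum_X N_X$.
\end{proof}

Let $\scrm$ be $\scrr_d$, $\scrc_d$ or $\scrh_d$, represented by a generic
matrix, and let $\Sigma_X$ be the space of stresses of $K(X)$. For $|X|\geq d$
its dimension is $\binom{|X|}{2}-(d|X|-D)=\binom{|X|-d}{2}$. It has a basis
consisting of the stresses of the copies of $K_{d+2}$ which contain $d$ fixed
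vertices of $X$. We call a family \emph{critical} if it is not loose but all its
proper subfamilies are.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item If $\scrs$ is loose, or is critical with at least three members, then the
sum $\sum_{X\in\scrs}\Sigma_X$ is direct.
\item If $\scrs$ is critical, then $E(\scrs)$ has rank $d|V(\scrs)|-D$ in $\scrm$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work at a special position where, as Crespo Ruiz and Santos \cite{CRS}
observed, the three matrices are equivalent. Take $p_v=(t_v,\dots,t_v^d)$ for
$\scrr_d$, $z_v=(t_v,t_v^2)$ for $\scrc_d$, and $p_v=(1,t_v,\dots,t_v^{d-1})$ for
$\scrh_d$. Given edge weights $\omega$, define a skew-symmetric matrix $\Theta$
by letting $\Theta_{uv}$, for $u<v$, be $(t_u-t_v)\omega_{uv}$,
$(t_u-t_v)^{d-1}\omega_{uv}$ or $\omega_{uv}$, respectively. In each case the $d$
equations for a stress at $u$ say that $\sum_v\Theta_{uv}g(t_v)=0$ for one
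polynomial $g$ of each degree $0,\dots,d-1$. So the stresses of $K(X)$ correspond
to the skew-symmetric matrices with all rows in $N_X$. These form a space of
dimension $\binom{|X|-d}{2}$, which is the generic value. Hence the space of
stresses of $K(X)$ varies continuously near the special position. Directness of a
sum is preserved by small perturbations, and rank cannot decrease under them. It
therefore suffices to prove (a) and (b) at the special position.

(a) Suppose $\sum_{X\in\scrs}\Theta^X=0$, where $\Theta^X$ is skew-symmetric with
rows in $N_X$. Row $v$ of $\Theta^X$ is zero if $v\notin X$. If the subfamily
$\scrs_v=\{X\in\scrs:v\in X\}$ is loose, then the sum $\sum_{X\in\scrs_v}N_X$ is
direct by Lemma \ref{lem:span}, and so row $v$ of every $\Theta^X$ is zero. This
settles the case when $\scrs$ is loose. In the other case it applies to all $v$
outside $Y=\bigcap_{X\in\scrs}X$. By skew-symmetry, all rows of each $\Theta^X$
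then lie in $N_Y$. Any two members of $\scrs$ form a loose family, so $|Y|<d$ and
$N_Y=0$.

(b) Put $U=V(\scrs)$. The three special matrices have the same rank, so we may
use the one for $\scrh_d$. Its kernel consists of the maps $q:U\to\R^d$ with
$q_u\cdot p_v=q_v\cdot p_u$ for all $uv\in E(\scrs)$. The corresponding kernel
for $K(X)$ has dimension $D$, and hence consists of the maps $v\mapsto Mp_v$ with
$M$ symmetric. Thus each coordinate of $q$ is orthogonal to $N_X$ for all
$X\in\scrs$. These spaces span $N_U$ by Lemma \ref{lem:span}, so there is a single
matrix $M$ with $q_v=Mp_v$ for all $v\in U$. Restricting to one member of $\scrs$
shows that $M$ is symmetric. The kernel therefore has dimension $D$.
\end{proof}

We next consider rings of cliques. Rings of hinged bodies are a familiar source
of examples in dimension three, see \cite{CSS,Tay}. For $d\geq3$ and $L>D$, let
$W_{d,L}$ be the graph on $\Z_{3L}$ which is the union of the complete graphs on
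the sets
\[
Q_j=\{3j,3j+1,\dots,3j+d+1\},\qquad j\in\Z_L.
\]
Its \emph{hinges} are the sets $S_j=Q_{j-1}\cap Q_j=\{3j,\dots,3j+d-2\}$, which
have size $d-1$.

\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item Suppose that $W_{d,L}$ has $D$ pairwise disjoint hinges. Then
$r_d(W_{d,L})=3dL-L$, and the stresses of the $L$ cliques $Q_j$ form a basis for
its space of stresses.
\item The graph $W_{4,11}$ is closed in $\scrr_4$ and has nullity $11$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p$ be generic and write $\hat x=(x,1)$ for $x\in\R^d$. The infinitesimal
isometries of $\R^d$ which vanish on $p(S_j)$ are the multiples of the rotation
$h_j$ defined by
\[
h_j(x)\cdot(y-x)=\det(\hat p_{3j},\dots,\hat p_{3j+d-2},\hat x,\hat y).
\]
Rotations about affine subspaces of codimension two span the $D$-dimensional
space of infinitesimal isometries. Hence the rotations about $D$ disjoint hinges
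are independent for some placement of their vertices, and so for $p$.

An infinitesimal motion of $W_{d,L}$ agrees on $Q_j$ with a unique infinitesimal
isometry $\xi_j$. We have $\xi_j-\xi_{j-1}=c_jh_j$ for scalars $c_j$ with
$\sum_jc_jh_j=0$. Conversely, any $\xi_0$ and any such scalars define a motion,
because the cliques containing a given vertex are consecutive. The space of
motions thus has dimension $D+(L-D)=L$, which gives the rank.

For $i=0,1,2$, the vertex $3j+i$ has $d+1-i$ neighbours following it in the
cyclic order. So there are $3dL$ edges and the nullity is $L$. The stresses of
the cliques are independent, since the edge $\{3j,3j+d+1\}$ belongs only to $Q_j$.

(b) Here $D=10$ and the eleven hinges partition the vertex set, so (a) gives the
nullity. Let $u,v$ be non-adjacent. By symmetry we may assume that $u\in S_0$ and
$v\in S_k$ with $2\leq k\leq9$. Take $c_0,\dots,c_{10}$ to be the signed maximal
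minors of the $10\times11$ matrix with columns $h_0,\dots,h_{10}$, and let $q$ be
a corresponding motion. Since $u\in Q_0$ and $v\in Q_{k-1}$,
\[
(q_v-q_u)\cdot(p_v-p_u)=\sum_{j=1}^{k-1}c_j\,h_j(p_v)\cdot(p_v-p_u).
\]
The right hand side is a polynomial in $p$ with rational coefficients. Evaluate
it at a position where $S_{10}$ is placed on top of $S_1$ and which is otherwise
generic. There $h_0,\dots,h_9$ are independent and $h_{10}=h_1$, so $c_1$ and
$c_{10}$ are the only non-zero coefficients. The value is
$c_1h_1(p_v)\cdot(p_v-p_u)$, which is non-zero because the five points of
$S_1\cup\{u,v\}$ are affinely independent. Hence the polynomial is non-zero at
generic $p$, and adding $uv$ increases the rank.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:val}}

We will construct a closed graph whose copies of $K_{d+2}$ have independent
stresses, although every edge lies in at least two of them.

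Fix a triangulation of a closed surface whose graph is $K_{12}$, see \cite{Ri},
and label its vertices $1,\dots,12$. It has $44$ triangles. Each edge lies in two
of them, and the $11$ triangles at each vertex are arranged in a cycle. Take
pairwise disjoint sets $T_\tau$ of size $3$, one for each triangle $\tau$, and
$A_1,\dots,A_{12}$ of size $d-4$. Put
\[
X=\bigcup_\tau T_\tau,\qquad X_i=\bigcup_{\tau\ni i}T_\tau,\qquad
V_i=A_i\cup X_i .
\]
For $i\neq j$ we have $V_i\cap V_j=T_\tau\cup T_{\tau'}$, where $\tau,\tau'$ are
the two triangles on the edge $ij$. The $132$ sets
\[
B_{ij}=A_i\cup(V_i\cap V_j),\qquad i\neq j,
\]
each have size $d+2$. Let $F_i=\bigcup_{j\neq i}K(B_{ij})$ and
$F=\bigcup_iF_i$. The graph $F$ has $132+12(d-4)=12d+84$ vertices, and we regard
it as a subgraph of $K_n$.

The graph induced by $F_i$ on $X_i$ is $W_{4,11}$, and $F_i$ is obtained from it
by coning $d-4$ times. By Lemmas \ref{lem:std}(b) and \ref{lem:ring}(b), $F_i$ is
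closed in $\scrr_d$ and has nullity $11$.

\begin{claim}\label{cla:null}
$F$ has nullity at least $132$ in every $K_{d+2}$-matroid.
\end{claim}

\begin{proof}[Proof of claim]
Let $\nu$ be the nullity function. Each of the $11$ circuits $K(B_{ij})$ in $F_i$
has an edge in none of the other ten, namely any edge from $T_\tau$ to
$T_{\tau'}$. Thus $\nu(F_i)\geq11$. The intersection of $F_i$ with
$F_1\cup\dots\cup F_{i-1}$ is contained in $K(X_i)$. This is independent, being a
proper subset of a copy of $K_{d+2}$, as $|X_i|=33$. Supermodularity of $\nu$ now
gives $\nu(F)\geq\sum_i\nu(F_i)\geq132$.
\end{proof}

\begin{claim}\label{cla:closed}
$F$ is closed in $\scrr_d$ and $r_d(F)=|F|-132$.
\end{claim}

\begin{proof}[Proof of claim]
An edge with an end outside $\bigcup_iV_i$ clearly increases the rank. So let
$u,v$ be non-adjacent vertices of $F$, and let $\omega$ be a stress of a generic
realisation of $F+uv$. Put
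\[
Y_i=X_i\cup(\{u,v\}\cap A_i),\qquad J=\{uv\}\cup\bigcup_iK(Y_i).
\]

We first check that $J$ is $\scrr_d$-independent. Each triangle shares a vertex
with $3\cdot10-3=27$ other triangles, so $\bigcup_iK(X_i)$ is regular of degree
$3\cdot27+2=83$. The only possible vertices of $J$ outside $X$ are $u$ and $v$,
and such a vertex has degree $34$. Within $X$, only $u$ and $v$ can have more
than $83$ neighbours in $X$. Hence every non-empty subgraph of $J$ has a vertex
of degree at most $83\leq d$, and Lemma \ref{lem:std}(a) applies.

Now fix $i$. Consider the combination, with coefficients $\omega$, of the rows of
the rigidity matrix indexed by the edges incident with $V_i\sm Y_i$. All these
edges lie in $K(V_i)$. The combination vanishes outside $Y_i$ and is orthogonal
to all infinitesimal isometries. Every infinitesimal motion of $K(Y_i)$ is the
restriction of an infinitesimal isometry, so the combination lies in the row
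space of $K(Y_i)$. Hence $K(V_i)$ has a stress $\omega_i$ which agrees with
$\omega$ on $K(V_i)\sm K(Y_i)$. Edges in this last set have an end in $A_i$ and
so lie in no other $K(V_j)$. It follows that the stress $\omega-\sum_i\omega_i$
is supported on $J$. Therefore $\omega=\sum_i\omega_i$.

Since $K(V_i\cap V_j)\subseteq F_i$, an edge of $K(V_i)\sm F_i$ lies in no other
$K(V_j)$. Thus it does not belong to $F$, and $\omega_i$ agrees with $\omega$ on
it. So $\omega_i$ is supported on $F_i+uv$, and hence on $F_i$ because $F_i$ is
closed. We conclude that $\omega(uv)=0$, which shows that $F$ is closed. We have
also shown that every stress of $F$ is a sum of stresses of the graphs $F_i$.
The nullity of $F$ is therefore at most $132$, and equality holds by Claim
\ref{cla:null}.
\end{proof}

\begin{claim}\label{cla:seq}
A proper sequence of copies of $K_{d+2}$ in $F$ has at most $131$ terms.
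\end{claim}

\begin{proof}[Proof of claim]
Each vertex of $X$ has only $11$ neighbours in $X$ in the graph $F$. So a copy of
$K_{d+2}$ meets some $A_i$ and is contained in $F_i$. The largest cliques of
$W_{4,11}$ are its eleven defining cliques, and hence the copy is one of the
$132$ graphs $K(B_{ij})$.

Every edge of $F$ lies in at least two of these. An edge of $K(B_{ij})$ with both
ends in $X$ also lies in $K(B_{ji})$. For an edge with an end in $A_i$, we use
the fact that each vertex of $V_i$ lies in $B_{ij}$ for at least two values of
$j$. The terms of a proper sequence are distinct and the last one has an edge in
no other term, so the sequence cannot use all $132$ copies.
\end{proof}

Suppose that $(C_1,\dots,C_k)$ is a proper sequence in $K_n$ such that
$F'=F\cup C_1\cup\dots\cup C_k$ satisfies $|F'|-k\leq|F|-132$. Then
$r_d(F')\leq|F'|-k\leq r_d(F)$. Claim \ref{cla:closed} gives $F'=F$, and hence
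$k\geq132$, contrary to Claim \ref{cla:seq}. Thus $\val_d(F)\geq|F|-131$. The
first assertion of the theorem now follows from Claim \ref{cla:null}.

Finally, suppose that $\val_d$ is the rank function of a matroid. Each copy of
$K_{d+2}$ is dependent in this matroid, and its proper subsets are independent
since $\val_d\geq r_d$. So it is a $K_{d+2}$-matroid, which contradicts the first
assertion.\qed

\subsection{Proof of Theorem \ref{thm:cover}}

(a) For an arbitrary family $\scrx$ put
\[
w(\scrx)=|F\cup E(\scrx)|-\dim\sum_{X\in\scrx}\Sigma_X .
\]
The sum consists of stresses of $F\cup E(\scrx)$, so
\begin{equation}\label{eq:w}
r(F)\leq r(F\cup E(\scrx))\leq w(\scrx).
\end{equation}
By Lemma \ref{lem:key}(a), $\rho_d(F)$ is the minimum of $w$ over loose families.
Hence $r(F)\leq\rho_d(F)$.

We next show that $\rho_d(F)$ is the minimum of $w$ over all families. Suppose
$\scrx$ is not loose. Choose a critical subfamily $\scrs$, and obtain $\scrx'$
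by replacing the members of $\scrs$ with the single set $U=V(\scrs)$. By Lemma
\ref{lem:key}(b), for each $e\in K(U)\sm E(\scrx)$ there is a stress in $\Sigma_U$
which is supported on $E(\scrs)+e$ and is non-zero on $e$. These stresses are
independent modulo $\sum_{X\in\scrx}\Sigma_X$, as that space is supported on
$E(\scrx)$. In addition $\Sigma_X\subseteq\Sigma_U$ for all $X\in\scrs$. So the
dimension of the sum increases by at least the number of new edges, and
$w(\scrx')\leq w(\scrx)$. Since $|\scrx'|<|\scrx|$, repeating this step leads to a
loose family.

The terms of a proper sequence $(C_1,\dots,C_k)$ have independent stresses. The
family of their vertex sets therefore has
$w=|F\cup C_1\cup\dots\cup C_k|-k$, and $\rho_d(F)\leq\val_d(F)$ follows.

\smallskip
\noindent (b) Suppose these maximal cliques include a critical family $\scrs$.
Then $E(\scrs)$ spans $K(V(\scrs))$ by Lemma \ref{lem:key}(b). Since $F$ is
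closed, $V(\scrs)$ is a clique of $F$. This contradicts the maximality of the
members of $\scrs$.

\smallskip
\noindent (c) Suppose the stresses of $F$ are spanned by those of its copies of
$K_{d+2}$, and let $\scrx$ be the family in (b). Then $\sum_{X\in\scrx}\Sigma_X$
is the whole space of stresses of $F$, so $\rho_d(F)\leq w(\scrx)=r(F)$.

Conversely, suppose $r(F)=w(\scrx)$ for a loose family $\scrx$. Then equality
holds throughout \eqref{eq:w}. As $F$ is closed, we have $E(\scrx)\subseteq F$,
and the space of stresses of $F$ is $\sum_{X\in\scrx}\Sigma_X$. Each $\Sigma_X$
is spanned by stresses of copies of $K_{d+2}$.\qed

\subsection{Proof of Corollary \ref{cor:sparse}}

Call a set $X\subseteq V$ \emph{tight} if $|X|\geq d+2$ and
$|F\cap K(X)|=d|X|-D$, and let $\scrx$ be the family of maximal tight sets. The
maximality of $F$ gives $E\subseteq F\cup E(\scrx)$. A tight set satisfies
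$|K(X)\sm F|=\binom{|X|-d}{2}$, and hence
\begin{equation}\label{eq:tight}
|E(\scrs)\sm F|\leq\sum_{X\in\scrs}\binom{|X|-d}{2}
\qquad\text{for all }\scrs\subseteq\scrx .
\end{equation}

Suppose $\scrx$ has a critical subfamily $\scrs$, and put $U=V(\scrs)$. If
$\scrs=\{X,X'\}$ then $Y=X\cap X'$ has at least $d$ vertices. Thus
$|F\cap K(Y)|\leq d|Y|-D$, by sparsity when $|Y|\geq d+2$, and because
$\binom{|Y|}{2}=d|Y|-D$ when $|Y|\in\{d,d+1\}$. Inclusion-exclusion gives
$|F\cap K(U)|\geq d|U|-D$. If $|\scrs|\geq3$ then the two parts of Lemma
\ref{lem:key}, together with \eqref{eq:tight}, give
\[
d|U|-D=r_d(E(\scrs))\leq|E(\scrs)|-\sum_{X\in\scrs}\binom{|X|-d}{2}
\leq|F\cap K(U)|.
\]
In both cases $U$ is tight, which contradicts the maximality of the members of
$\scrs$.

Hence $\scrx$ is loose. Applying \eqref{eq:tight} to $\scrx$ we obtain
\[
\rho_d(E)\leq|F\cup E(\scrx)|-\sum_{X\in\scrx}\binom{|X|-d}{2}\leq|F|,
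\]
and Theorem \ref{thm:cover}(a) completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:conn}}

Let $L\geq dD$. The hinges $S_0,S_d,\dots,S_{(D-1)d}$ of $W=W_{d,L}$ are disjoint,
so Lemma \ref{lem:ring}(a) applies. The edge $e_j=\{3j,3j+d-2\}$ lies in
$Q_{j-1}$ and $Q_j$ and in no other $Q_i$. Put
\[
G=W-\{e_1,\dots,e_{L-1}\}.
\]
Since $L>D$, both $W$ and $G$ are flexible. For an open chain of cliques, the
next claim would follow from Garamv\"olgyi's theorem on $t$-sums
\cite[Theorem 5.5]{Ga}. For the ring we argue directly.

\begin{claim}
$G$ is an $\scrr_d$-circuit.
\end{claim}

\begin{proof}[Proof of claim]
We regard the coordinates of $p$ as indeterminates. The stress of $Q_j$ is
$\omega_j(xy)=\lambda_j(x)\lambda_j(y)$, where $\lambda_j$ is the affine
dependence of $p(Q_j)$, given by $\lambda_j(x)=\pm\det(\hat p_v:v\in Q_j-x)$.
These determinants are irreducible polynomials. No two of them are proportional,
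since the sets $Q_j-x$ are all distinct.

By Lemma \ref{lem:ring}(a), the stresses of $G$ are the sums
$\omega=\sum_{j=0}^{L-1}a_j\omega_j$ with
\[
a_j=-a_{j-1}\,\omega_{j-1}(e_j)/\omega_j(e_j)\qquad(1\leq j\leq L-1).
\]
They form a one-dimensional space. We take $a_0=1$, so that every $a_j$ is
non-zero, and show that $\omega(f)\neq0$ for each edge $f$ of $G$.

Suppose that $0\leq i\leq k\leq L-1$ and that $f$ lies in each of
$Q_i,\dots,Q_k$. We assert that
\[
\sigma(i,k)=\sum_{j=i}^ka_j\omega_j(f)\neq0 .
\]
This is clear if $i=k$. Otherwise divide by $a_i$ and let $z=3k+d+1$. The terms
with $j<k$ do not involve $p_z$. The last term is $\omega_k(f)/\omega_k(e_k)$
multiplied by a non-zero function which does not involve $p_z$. Now $f$ and $e_k$
are distinct pairs in $S_k$, and $\lambda_k(x)$ involves $p_z$ for all
$x\in S_k$. By unique factorisation the last term depends on $p_z$, and the
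assertion follows.

If $f\not\subseteq S_0$ then $\omega(f)$ is one such sum. If $f\subseteq S_0$
then, for suitable $i$ and $k$,
\[
\omega(f)=\sigma(0,k)+a_{L-1}\cdot\frac{\sigma(i,L-1)}{a_{L-1}}.
\]
Here $\sigma(0,k)$ and the fraction are non-zero, and they involve only vertices
of the cliques which contain $f$. These cliques are disjoint from $Q_m$, where
$m=\lfloor L/2\rfloor$. On the other hand $a_{L-1}$ depends on $p(Q_m)$, since
the factor $\lambda_m(3m)$ in its denominator does not cancel. So
$\omega(f)\neq0$.
\end{proof}

It remains to show that $G$ is $(2d-2)$-connected. Suppose $G-R$ is disconnected.
List the vertices of $G-R$ in cyclic order. Between two consecutive vertices
$x,y$ there is a possibly empty run of vertices of $R$, which we call a
\emph{gap}. The gap is \emph{bad} if $x$ and $y$ lie in different components.
There are at least two bad gaps. We may assume that there are at least four gaps
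in all, as otherwise $|R|\geq3L-3$. A bad gap is of one of two types.

\smallskip
\noindent\textbf{Type 1: $xy$ is not an edge of $W$.} Choose $j$ with
$x\in\{3j-3,3j-2,3j-1\}$. Then $x$ is adjacent in $W$ to all subsequent vertices
up to $3j+d-2$. So the gap contains $S_j$ and has at least $d-1$ vertices.

\smallskip
\noindent\textbf{Type 2: $xy=e_j$ for some $j$.} We may assume that $x=3j$ and
$y=3j+d-2$, since the other arc between them has more than $2d$ vertices. The gap
then has $d-3$ vertices. Each of $x-2,x-1,y+1,y+2$ is adjacent in $G$ to both $x$
and $y$, and so belongs to $R$. Hence both neighbouring gaps have at least two
vertices.

\smallskip
Choose two bad gaps, and suppose that $s$ of them have type 2. There are at least
$s$ further gaps which neighbour a chosen gap of type 2. Therefore
\[
|R|\geq(2-s)(d-1)+s(d-3)+2s=2d-2 .
\]
This completes the proof.\qed

\section{Closing Remarks}\label{sec:close}

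\subsection{The rank function of the cofactor matroid}

Theorem \ref{thm:cover}(a) and the results of \cite{CJT2} show that $\rho_d$ is
the rank function of $\scrc_d$ when $d\leq3$. It also gives the correct value
$|F|-132$ for the graph in Theorem \ref{thm:val} in the matroid $\scrr_d$, by
Theorem \ref{thm:cover}(c). It cannot equal $r_d$ on all graphs when $d\geq4$,
since $K_{d+2,d+2}$ is then a circuit of $\scrr_d$ but is independent in
$\scrc_d$, see \cite{BT,Wlong}. This suggests the following replacement for
Conjecture \ref{con:val}.

\begin{conj}\label{con:new}
For all $d\geq1$, $\rho_d$ is the rank function of $\scrc_d$.
\end{conj}

By Theorem \ref{thm:cover}(c), an equivalent statement is that the stresses of
every closed graph in $\scrc_d$ are generated by copies of $K_{d+2}$. It would
imply that every graph which is independent in $\scrr_d$ or $\scrh_d$ is
independent in $\scrc_d$.

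\subsection{Maximality}

Theorem \ref{thm:val} shows that if there is a unique maximal abstract
$d$-rigidity matroid for large $d$ and $n$, then its rank function is not
$\val_d$. To establish its existence using $\rho_d$, one would need to show that
$\rho_d$ is submodular, and that it bounds the rank in all abstract $d$-rigidity
matroids rather than just the three in Theorem \ref{thm:cover}. We have not been
able to prove either statement. The number $83$ in Theorem \ref{thm:val} comes
from a crude degree bound, and we do not know the smallest dimension in which
Conjecture \ref{con:val} fails.

\subsection{Connectivity of flexible circuits}

An $\scrr_d$-circuit with $d\geq3$ has average degree less than $2d$, so the
connectivity in Theorem \ref{thm:conn} is within one of the largest possible. The
theorem leaves open the existence of $(2d-1)$-connected flexible circuits. When
$d=4$ this is exactly the question raised in \cite{GGJN}.

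\begin{thebibliography}{99}

\bibitem{BT} D. Bulavka and M. Tancer, Maximal matroids and counterexamples,
arXiv:2606.14663.

\bibitem{CS} J. Cheng and M. Sitharam, Maxwell-independence: a new rank estimate
for the 3-dimensional generic rigidity matroid, \emph{J. Combin. Theory Ser. B}
105 (2014), 26--43.

\bibitem{CSS} J. Cheng, M. Sitharam and I. Streinu, Nucleation-free 3D rigidity,
\emph{Proc. 21st Canadian Conference on Computational Geometry}, 2009.

\bibitem{CJT1} K. Clinch, B. Jackson and S. Tanigawa, Abstract 3-rigidity and
bivariate $C_2^1$-splines I: Whiteley's maximality conjecture,
\emph{Discrete Analysis} 2022:2.

\bibitem{CJT2} K. Clinch, B. Jackson and S. Tanigawa, Abstract 3-rigidity and
bivariate $C_2^1$-splines II: Combinatorial characterization,
\emph{Discrete Analysis} 2022:3.

\bibitem{CRS} L. Crespo Ruiz and F. Santos, Bar-and-joint rigidity on the moment
curve coincides with cofactor rigidity on a conic, \emph{Combinatorial Theory} 3
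(2023), arXiv:2106.08923.

\bibitem{Ga} D. Garamv\"olgyi, Stress-linked pairs of vertices and the generic
stress matroid, arXiv:2308.16851.

\bibitem{GGJN} G. Grasegger, H. Guler, B. Jackson and A. Nixon, Flexible circuits
in the $d$-dimensional rigidity matroid, \emph{J. Graph Theory} 100 (2022),
315--330.

\bibitem{Gr} J. E. Graver, Rigidity matroids, \emph{SIAM J. Discrete Math.} 4
(1991), 355--368.

\bibitem{GJ} H. Guler and B. Jackson, A necessary condition for generic rigidity
of bar-and-joint frameworks in $d$-space, \emph{J. Graph Theory} (2022).

\bibitem{JJ} B. Jackson and T. Jord\'an, The Dress conjectures on rank in the
3-dimensional rigidity matroid, \emph{Adv. in Appl. Math.} 35 (2005), 355--367.

\bibitem{JJV} B. Jackson, T. Jord\'an and S. Vill\'anyi, Rank contributions of
vertices in rigidity matroids of clique covered graphs, arXiv:2607.26266.

\bibitem{JT} B. Jackson and S. Tanigawa, Maximal matroids in weak order posets,
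\emph{J. Combin. Theory Ser. B} 165 (2024), 20--46.

\bibitem{Ka} G. Kalai, Hyperconnectivity of graphs, \emph{Graphs Combin.} 1
(1985), 65--79.

\bibitem{LY} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane,
\emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{Lo} S. Lovett, MDS matrices over small fields: a proof of the GM-MDS
conjecture, \emph{Proc. 59th IEEE Symposium on Foundations of Computer Science},
2018, 194--199.

\bibitem{Ng} V.-H. Nguyen, On abstract rigidity matroids, \emph{SIAM J. Discrete
Math.} 24 (2010), 363--369.

\bibitem{Ri} G. Ringel, \emph{Map Color Theorem}, Springer, 1974.

\bibitem{Tay} T.-S. Tay, On generically dependent bar frameworks in space,
\emph{Structural Topology} 20 (1993), 27--48.

\bibitem{Wcone} W. Whiteley, Cones, infinity and 1-story buildings,
\emph{Structural Topology} 8 (1983), 53--70.

\bibitem{Wscene} W. Whiteley, A matroid on hypergraphs, with applications in
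scene analysis and geometry, \emph{Discrete Comput. Geom.} 4 (1989), 75--95.

\bibitem{Wlong} W. Whiteley, Some matroids from discrete applied geometry, in
\emph{Matroid Theory}, Contemp. Math. 197, Amer. Math. Soc., 1996, 171--311.

\bibitem{YH} H. Yildiz and B. Hassibi, Optimum linear codes with
support-constrained generator matrices over small fields, \emph{IEEE Trans.
Inform. Theory} 65 (2019), 7868--7875.

\end{thebibliography}
\end{document}
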